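\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ch}{\operatorname{ch}}
\let\vhi=\varphi
\let\la=\lambda
\let\ze=\zeta
\let\ga=\gamma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
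\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Unipotent blocks of a $\ZZ_\ell$-spets]{Unipotent blocks of a $\ZZ_\ell$-spets:\\ dimensions and projective degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Malle and Semeraro conjectured that the dimension of the principal
block of a $\ZZ_\ell$-spets and the degrees of its projective characters obey
the same divisibility laws as in a finite group. We prove stronger statements
for all unipotent blocks. For a simple non-rational spets we obtain a refined
congruence for the dimension at every prime, including the bad primes and
$\ell=2$. At very good primes we give an exact formula, define decomposition
numbers also for non-abelian defect, and show that all projective degrees are
divisible by the order of the Sylow subgroup.
\end{abstract}

\keywords{spetses, unipotent blocks, Schur elements, Cartan matrices, bad primes}
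\subjclass[2020]{20C08, 20C20, 20F55, 20G40}

\maketitle

\section{Introduction}
Let $\ell$ be a prime and $\GG=(W\vhi^{-1},L)$ a simply connected
$\ZZ_\ell$-spets. Thus $W$ is a spetsial reflection group on the
$\ZZ_\ell$-lattice $L$, normalised by $\vhi$, which we always take of
$\ell'$-order. Let $q$ be a prime power prime to $\ell$, or more generally an
element of infinite order of $\ZZ_\ell^\times$. Write $q=\ze y$ with $\ze$ a root
of unity and $y\equiv1\pmod\ell$ (modulo $4$ if $\ell=2$), and put
$\ell^a=(y-1)_\ell$.

For $\ell>2$ very good, Kessar, Malle and Semeraro \cite{KMS1} attached to
$\GG(q)$ a Sylow $\ell$-subgroup $S$ and a principal block $B_0$, which is a set
of characters with degrees. In \cite{KMS2} they defined $\dim(B_0)$ as the sum of
the squares of these degrees. Their Conjecture~1 asserts that
\begin{equation}\label{eq:conj}
 \dim(B_0)_\ell=|S|\qquad\text{and}\qquad
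 \dim(B_0)_{\ell'}\equiv|W_{\vhi^{-1}\ze^{-1}}|_{\ell'}\pmod\ell,
\end{equation}
where $W_{\vhi^{-1}\ze^{-1}}$ is the relative Weyl group. When $\ell\nmid|W|$,
$\vhi=1$ and $\ze=1$ they also defined projective characters, and their
Conjecture~2 asserts that $|S|$ divides the degrees of these. Their main theorem
proves both conjectures under these three restrictions, provided that the Hecke
algebra of $W$ is strongly symmetric. They also settled the rational case,
verified \eqref{eq:conj} for primitive $W$ and $\ze=1$, and reported
computations for $G_{29}$ at the bad prime $5$. The block orthogonality theorem
of \cite{KMS3} is proved under the same hypotheses as their main theorem.

In a finite group the corresponding laws hold for every block and every prime,
and this is the generality we aim for. Following Cabanes and Enguehard
\cite{CE94}, we attach a \emph{unipotent block} $B$ to a $\ze$-cuspidal pair
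$(\LL,\la)$ of $\GG$ (Definition~\ref{def:block}, which includes the changes
needed at bad primes). The relative Weyl group $N$ of the pair acts on a lattice
of rank $r$, say. We put
$$\Delta:=\la(1)\,|\GG:\LL|_{x'},\qquad |D|:=\ell^{ar}|N|_\ell,\qquad
 \dim(B):=\sum_{\ga\in\Irr(B)}\ga(1)^2,$$
with all polynomials evaluated at $x=q$. The number $|D|$ stands for the order
of a defect group. Recall that $W$ is \emph{exotic} if it is irreducible and not
defined over $\QQ$. Our first result makes no assumption on the prime for such
groups:

\begin{thmA}\label{t:dim}
 Let $\GG$ be a simply connected $\ZZ_\ell$-spets with $W$ exotic or of order
 prime to $\ell$. For every unipotent block $B$ of $\GG(q)$ we have
 $$\dim(B)_\ell=\frac{|S|^2}{|D|}\qquad\text{and}\qquad
  \frac{|N|\dim(B)}{\ell^{ar}\Delta^2}\equiv1\pmod{\ell^a}.$$
 For the principal block, $\dim(B_0)/(\ell^{ar}|N|)\equiv1\pmod{\ell^a}$.
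 If $\ell=2$, both moduli are to be replaced by $2^{a-1}$.
\end{thmA}

The modulus $\ell^a$ cannot be increased in general (Example~\ref{ex:sharp}).
The pairs $(W,\ell)$ in Theorem~\ref{t:dim} for which $\ell$ is not very good are
$$(G_{24},2),\qquad(G_{29},5),\qquad(G_{34},7).$$
For any block $B$ other than the principal blocks of these three, the unipotent
characters $\rho_\chi$ in $B$ are indexed by $\chi\in\Irr(N)$, and their degrees
are given by the Schur elements $f_\chi$ of a Hecke algebra of $N$. In
Section~\ref{ss:dec} we define decomposition numbers $d_{\ga\chi}\in\ZZ$ with
respect to the $\rho_\chi$. They yield virtual projective characters
$\Psi_\chi:=\sum_\ga d_{\ga\chi}\ga$ and a Cartan matrix
$C:=(\sum_\ga d_{\ga\chi}d_{\ga\psi})_{\chi,\psi}$.

\begin{thmA}\label{t:proj}
 Let $B$ be as in Theorem~{\rm\ref{t:dim}}, but not the principal block at one of
 the three bad pairs. Then:
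 \begin{enumerate}
  \item[\rm(a)] $\ga(1)=\sum_\chi d_{\ga\chi}\rho_\chi(1)$ for all
   $\ga\in\Irr(B)$;
  \item[\rm(b)] $|S|$ is the largest power of $\ell$ dividing all degrees
   $\Psi_\chi(1)$;
  \item[\rm(c)] $|D|$ occurs exactly once as an elementary divisor of $C$, and
   all the others divide $|D|/\ell^a$; and
  \item[\rm(d)] with $c:=\sum_\chi f_\chi^{-1}\chi$ we have
   $$\dim(B)=\frac{\Delta^2}{|N|}\sum_{w\in N}\det(y-w)_\ell\;c(w)\,c(w^{-1}).$$
 \end{enumerate}
\end{thmA}

Part (b) does not depend on the choice of basic set. It extends Conjecture~2 of
\cite{KMS2} to all $q$ and $\vhi$, to non-principal blocks and to non-abelian
defect. The case of the principal block, read modulo $\ell$, gives:

\begin{corA}\label{c:conj}
 Conjectures~$1$ and~$2$ of {\rm\cite{KMS2}} hold.
\end{corA}

As in \cite{KMS2}, the arithmetic of the degrees is extracted from the canonical
trace of a Hecke algebra. In place of a Yokonuma type algebra we use the class
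function $c$. The main point is that $\ell^{-ar}\det(y-w)_\ell\,c(w)$ is an
$\ell$-integral combination of irreducible characters of $N$. When $\ell$
divides $|N|$ we prove this by writing the Geck--Iancu--Malle formula for Schur
elements as a determinant, for an $\ell$-adically dense set of parameters, and
applying Dwork's lemma to its entries.

We end by recording what is not proved here. For the three principal blocks at
bad primes we define no decomposition numbers, and so have no analogue of
Theorem~\ref{t:proj}. Weyl groups of order divisible by $\ell$ are left out of
both theorems. They belong to actual finite groups, where Brauer's theorems
apply, and we do not claim the refinement modulo $\ell^a$ for them.

\subsection*{Structure of the paper}
Section~\ref{s:back} contains two arithmetic lemmas. In Section~\ref{s:Hecke} we
study the class function $c$ and prove the integrality statement
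(Theorem~\ref{t:int}). In Section~\ref{s:blocks} we state the facts on spetses
that we use, and define blocks and decomposition numbers. The main results are
proved in Section~\ref{s:proofs}.

\section{Background Material}\label{s:back}
We identify $\overline\QQ_\ell$ with $\CC$, and let $\cO$ be the ring of
integers of a sufficiently large finite extension of $\QQ_\ell$. We write
$\alpha\approx\beta$ if $\alpha/\beta\in1+\frac12\ell^a\cO$. Since $a\ge2$ when
$\ell=2$, this is an equivalence relation compatible with products. For class
functions on a finite group $G$ we put
$\langle f,g\rangle=|G|^{-1}\sum_wf(w)g(w^{-1})$.

\subsection{Orders of tori}
Let $\Lambda$ be a $\ZZ_\ell$-lattice of rank $r$ and
$\breve\Lambda:=\QQ_\ell/\ZZ_\ell\otimes\Lambda$. For $w\in\GL(\Lambda)$ of
finite order let $\cd(w)$ be the codimension of its fixed space, and put
$$\nu(w):=|\{s\in\breve\Lambda\mid ws=ys\}|=\det(y-w)_\ell.$$
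If $w$ has $\ell'$-order, then $\nu(w)=\ell^{a(r-\cd(w))}$.

\begin{lem}\label{l:est}
 {\rm(a)} We have $(1-y^k)/(1-y)\approx k$ for all $k\ge1$.

 {\rm(b)} If $w\ne1$, then $\ell^{ar}/\nu(w)\in\frac12\ell^a\ZZ_\ell$.
\end{lem}

\begin{proof}
The quotient of the two sides in (a) is
$1+\sum_{j\ge2}\frac1j\binom{k-1}{j-1}(y-1)^{j-1}$, and each term of the sum lies
in $\frac12\ell^a\ZZ_\ell$.

For (b), every eigenvalue $\eta$ of $w$ satisfies $(y-\eta)_\ell\le\ell^a$. If
$\ell=2$ and $\eta\ne1$, then $(y-\eta)_2\le2$. Let $\ell$ be odd. If the order
of some $\eta$ is not a power of $\ell$, then $y-\eta$ is a unit. Otherwise all
primitive $\ell^j$th roots of unity are eigenvalues, for some $j\ge1$. Together
they contribute $\ell$ to $\nu(w)$ and at least $\ell^{2a}$ to $\ell^{ar}$.
\end{proof}

\subsection{Integral power series}
Dwork's lemma (see \cite[Ch.~IV, \S2]{Ko}) says that
$\exp(\sum_{k\ge1}a_kX^k/k)\in\ZZ_\ell[[X]]$ if $a_k\in\ZZ_\ell$ and
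$a_{k\ell}\equiv a_k\pmod{k\ell\ZZ_\ell}$ for all $k$. Let $\ell$ be odd,
$m\mid\ell-1$ and $1\ne v\in1+\ell\ZZ_\ell$. Put
$e_\beta:=\prod_{k=1}^\beta(1-v^{mk})^{-1}$ and
$$E(X):=\sum_{\beta\ge0}e_\beta X^\beta,\qquad
 J(X):=\exp\sum_{k\ge1}\frac{(1-v^k)_\ell-1}{m(1-v^k)}\,\frac{X^k}k.$$

\begin{lem}\label{l:dwork}
 For all $j\ge0$ we have $J(X)E(v^jX)\in\ZZ_\ell[[X]]$.
\end{lem}

\begin{proof}
By Euler's identity, $E(X)=\exp\sum_kX^k/(k(1-v^{mk}))$. So our series has
$$a_k=\frac{(1-v^k)_\ell}{m(1-v^k)}+g(v^k),\qquad\text{where }
 g(t):=\frac{t^j}{1-t^m}-\frac1{m(1-t)}.$$
The poles at $t=1$ cancel and $m$ is a unit, so $g\in\ZZ_\ell[[t-1]]$. As
$t:=v^k\equiv1\pmod{k\ell\ZZ_\ell}$, the second summand satisfies Dwork's
congruence. The first is a unit, and replacing $k$ by $k\ell$ multiplies it by
$\ell(1-t)/(1-t^\ell)\in1+(t-1)\ZZ_\ell$.
\end{proof}

\section{Hecke algebras and inverse Schur elements}\label{s:Hecke}

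\subsection{The canonical trace}
Let $N$ be a finite reflection group on a Hermitian space $V\ne0$, and $V^\circ$
the complement of its reflecting hyperplanes. The generic Hecke algebra $\cH$
over $A=\ZZ[u_{H,j}^{\pm1}]$ is the quotient of the group algebra of the braid
group $\pi_1(V^\circ/N)$ by the relations $\prod_j(\mathbf s_H-u_{H,j})=0$ of
degree $|N_H|$ for the braid reflections $\mathbf s_H$ \cite{BMR}. It is $A$-free
of rank $|N|$ (see \cite[Thm~3.1]{KMS2}).

Let $\bpi$ be the full twist, and $\vee$ the automorphism of $A$ inverting all
parameters. By \cite[2.1]{BMM99} there is at most one symmetrising trace $\tau$
on $\cH$ which specialises to the standard trace of the group algebra and
satisfies
\begin{equation}\label{eq:dual}
 \tau(b^{-1}\bpi)=\tau(b)^\vee\,\tau(\bpi)\qquad\text{for all braids $b$}.
\end{equation}
Chavli, Chlouveraki, Pfeiffer and Psaromiligkos \cite{CCPP} have recently
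completed the proof that this \emph{canonical trace} exists. We need the
following two properties of it. They are known in many cases (see
\cite[Prop.~3.5]{KMS2} and \cite[\S2]{CCPP}). As we need them for all relative
Weyl groups, we include a proof.

\begin{prop}\label{p:trace}
 {\rm(a)} Every $1\ne w\in N$ lifts to a braid $b_w$ with $\tau(b_w)=0$.

 {\rm(b)} On the Hecke algebra of any parabolic subgroup $N_0$ of $N$, the form
 $\tau$ restricts to the canonical trace.
\end{prop}

For $\xi,z\in V^\circ$ let $\cH(\xi,z)$ be the $A$-module spanned by the homotopy
classes of paths in $V^\circ$ from $\xi$ to a point of $Nz$, modulo the Hecke
relations. These modules form a local system of rank $|N|$ on $(V^\circ/N)^2$.
Call $(\xi,z)$ \emph{generic} if the segments $[\xi,wz]$, $w\in N$, lie in
$V^\circ$ and have distinct lengths. In that case let $G_i(\xi,z)$ be the span of
the $i$ shortest ones. Let $\Omega_i$ be the open set of all pairs for which the
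$i$th and $(i+1)$st smallest of these lengths differ; $\Omega_0$ and
$\Omega_{|N|}$ consist of all pairs.

\begin{lem}\label{l:flat}
 Each $G_i$ extends to a local subsystem over $\Omega_i$.
\end{lem}

\begin{proof}
We start with an observation. Let $z_t$, $0\le t\le1$, be a path in $V^\circ$,
and $k(t)$ a non-decreasing, lower semicontinuous function with
$(\xi,z_t)\in\Omega_{k(t)}$. If the lemma holds for all indices up to $k(1)$,
then
\begin{equation}\label{eq:mono}
 \text{transport along the path maps $G_{k(0)}(\xi,z_0)$ into
 $G_{k(1)}(\xi,z_1)$.}
\end{equation}
Indeed, $k$ is a left continuous step function, and $G_j\subseteq G_{j'}$ on
$\Omega_j\cap\Omega_{j'}$ for $j\le j'$.

We now use induction on $i$. The pairs for which some segment meets two
hyperplanes form a semi-algebraic set of real codimension at least $2$, which
disconnects no ball. So take $(\xi,z)\in\Omega_i$ outside this set. We must show
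that all nearby generic pairs give the same module $G_i$.

Suppose that one of the $i$ shortest segments, say $\sigma=[\xi,z]$, meets a
hyperplane $H$ in a point $p$. At a nearby generic pair it becomes one of the two
paths $\sigma^\pm$ turning about $H$ through the angle $\pm\pi$. Let $k<i$ be the
number of segments strictly shorter than $\sigma$. It suffices to show that
$\sigma^+\in A^\times\sigma^-+G_k(\xi,z)$, for then $G_i$ contains both
$\sigma^+$ and $\sigma^-$ at every nearby generic pair.

Let $z_t$ run along $\sigma$ from a point $z_0$ just beyond $p$ to $z$, and put
$$k(t):=|\{w\in N\mid |\xi-wz_t|<|\xi-z_t|\}|.$$
This function is lower semicontinuous, and it is non-decreasing by the triangle
inequality. The Hecke relation at $H$ links the paths from $\xi$ to $N_Hz_0$
turning about $H$ through the angles $-\pi+2\pi j/|N_H|$, $0\le j\le|N_H|$, and
its two extreme coefficients are units. The intermediate paths are the segments
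$[\xi,wz_0]$ with $1\ne w\in N_H$. They are strictly shorter than $[\xi,z_0]$, so
they lie in $G_{k(0)}$. Now apply \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trace}]
The local system $G_{|N|}$ contains the constant path, so it is everything. Hence
at a generic pair the segments form a basis.

From now on we project paths radially to the unit sphere and measure lengths
there. For a unit vector $\xi\in V^\circ$ we have $(\xi,-\xi)\in\Omega_{|N|-1}$.
Put $G:=G_{|N|-1}(\xi,-\xi)$. Passing to nearby generic pairs shows two things.
First, $G$ has a basis of paths of length less than $\pi$, one ending at each
$-w\xi$ with $w\ne1$. Secondly, $\cH(\xi,-\xi)/G$ is free of rank one, generated
by any half great circle in $V^\circ$ from $\xi$ to $-\xi$. Moreover, \emph{every}
path of length less than $\pi$ lies in $G$. To see this, parametrise it by arc
length and apply \eqref{eq:mono}, with $k(t)$ the number of points of $Nz_t$ at
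distance less than $t+\epsilon$ from $\xi$, for small $\epsilon>0$.

Let $h_\xi$ be the path $t\mapsto e^{-it}\xi$, $0\le t\le\pi$, and define a linear
form $\tau'$ on $\cH=\cH(\xi,\xi)$ by
$$b\,h_\xi\equiv\tau'(b)\,h_\xi\pmod G.$$
Then $\tau'(1)=1$, and our basis of $G$ shows that $\tau'$ satisfies (a). So
$\tau'$ specialises to the standard trace. Both $G$ and $h_\xi$ are preserved by
transport of $\xi$ in $V^\circ/N$. Hence $\tau'$ is invariant under conjugation
by braids, and is a trace.

Choose $z$ with $(\xi,z)$ and $(z,-\xi)$ generic, and let $\theta_w$ be the
length of $[\xi,wz]$. The product of $[\xi,wz]$ and $[w'z,-\xi]$ has length
$\theta_w+\pi-\theta_{w'}$. It lies in $G$ if $\theta_w<\theta_{w'}$, and it is a
half great circle if $w=w'$. So $\tau'$ has a triangular Gram matrix with units
on the diagonal, and is symmetrising.

Reversal of paths is $\vee$-semilinear and preserves the $G_i$. It sends $h_\xi$
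to $\bpi h_{-\xi}$. Applying it to the definition of $\tau'$ gives
\eqref{eq:dual}. Thus $\tau'=\tau$, which proves (a).

For (b) we may assume $1\ne N_0\ne N$. Write $V=V^{N_0}\perp V_1$. Choose unit
vectors $\xi_0\in V^{N_0}$ with stabiliser $N_0$, and $\xi_1\in V_1$ regular for
$N_0$. Take $\xi=\xi_0\cos\epsilon+\xi_1\sin\epsilon$ with $\epsilon$ small. By
the above, the Hecke algebra of $N_0$ has a basis consisting of $1$ and of braids
$b$ of trace zero such that $bh_{\xi_1}$ is represented by a path $\beta$ on
$[0,\pi]$ of constant speed less than~$1$. Then $bh_\xi$ is represented by
$t\mapsto e^{-it}\xi_0\cos\epsilon+\beta(t)\sin\epsilon$, which again has speed
less than~$1$. So $\tau(b)=0$.
\end{proof}

\subsection{Specialisations}\label{ss:spec}
Now let $\ell$ be odd and $N\le\GL(\Lambda)$ an $\ell$-adic reflection group,
with $\Lambda$ of rank $r$. Let $Y$ be an indeterminate and $R:=\cO[[Y-1]]$. We
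specialise
\begin{equation}\label{eq:spec}
 u_{H,j}\mapsto e^{2\pi ij/|N_H|}\,Y^{b_{H,j}}\in R,\qquad
 b_{H,j}\in\QQ\cap\ZZ_\ell.
\end{equation}
By \cite[Cor.~4.8]{Ma99}, the roots of the parameters needed to split $\cH$ have
degree dividing $\ell-1$. So the irreducible characters of the specialised
algebra take values in $R$, and setting $Y=1$ identifies them with $\Irr(N)$. The
Schur elements $f_\chi\in R$ have constant term $|N|/\chi(1)$. They vanish only
at roots of unity \cite[Thm~4.2.5]{Ch}, hence not at $Y=y$. We put
$$c=c_N:=\sum_{\chi\in\Irr(N)}f_\chi^{-1}\chi,$$
a class function on $N$ with $c(1)=\tau(1)=1$.

\begin{prop}\label{p:c}
 The following hold:
 \begin{enumerate}
  \item[\rm(a)] $c_N|_{N_0}=c_{N_0}$ for every parabolic subgroup $N_0$, with the
   inherited parameters;
  \item[\rm(b)] $c(w)$ vanishes to order at least $\cd(w)$ at $Y=1$; and
  \item[\rm(c)] $c(w)\in(Y-1)^{\cd(w)}R$ if $w$ has $\ell'$-order.
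 \end{enumerate}
\end{prop}

\begin{proof}
Restriction of characters commutes with specialisation, so (a) follows from
Proposition~\ref{p:trace}(b).

For (b) put $Y=e^\hbar$, and let $\alpha_H$ be a linear form with kernel $H$. By
\cite[\S4]{BMR}, the monodromy of a connection
$d-\hbar\sum_Ha_H\,d\log\alpha_H$, with suitable $a_H\in\CC N_H$, defines a
homomorphism $\iota:\cH\to\CC[[\hbar]]N$ lifting the specialisation to $\CC N$.
Hence $\tau=c\circ\iota$. The expansion of the monodromy in iterated integrals
gives $\iota(b_w)=w(1+\sum_{k\ge1}\hbar^kz_k)$, where $z_k$ is a linear
combination of products of at most $k$ reflections. So for $w\ne1$,
Proposition~\ref{p:trace}(a) yields
$$c(w)=-\sum_{k\ge1}\hbar^kc(wz_k),$$
and $wz_k$ only involves elements $w'$ with $\cd(w')\ge\cd(w)-k$. By induction on
$j$, every $c(w)$ vanishes to order at least $\min(j,\cd(w))$.

For (c), lift an idempotent $e$ of $\cO N$ to the Hecke algebra over $R$. The
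trace of the lift lies in $R$ and equals $\langle c,\Phi\rangle$, where $\Phi$ is
the character of $\cO Ne$. If $w$ has $\ell'$-order, then by the orthogonality
relations for Brauer characters $c(w)$ is an $\cO$-linear combination of such
scalar products. So $c(w)\in R$, and (b) completes the proof.
\end{proof}

\begin{exmp}\label{ex:A}
Let $N=\fS_n$ with parameters $(v,-1)$. By the hook formula,
$(1-v)^{-n}f_\mu^{-1}$ is the Schur function $s_\mu(1,v,v^2,\ldots)$. The
Frobenius character formula then gives
$$c(w)=(1-v)^n\prod_i(1-v^{k_i})^{-1}$$
if $w$ has cycle lengths $k_i$.
\end{exmp}

\subsection{An integrality theorem}
We now evaluate at $Y=y$ and put $\kappa:=\ell^{-ar}\nu c$. Note that
$\kappa(1)=1$.

\begin{thm}\label{t:int}
 Suppose that $N$ is an $\ell'$-group, or that $N=G(m,p,r)$ with
 $2\le m\mid\ell-1$ and the non-diagonal reflections have parameters $(Y^d,-1)$
 with $\ell\nmid d$. Then $\langle\kappa,\chi\rangle\in\cO$ for all
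 $\chi\in\Irr(N)$.
\end{thm}

\begin{proof}
If $\ell\nmid|N|$, then $\kappa$ takes values in $\cO$ by
Proposition~\ref{p:c}(c), and we are done. So let $N=G(m,p,r)$ with $r\ge\ell$.
Put $v=y^d$ and $\omega=e^{2\pi i/m}$.

The Hecke algebra of $N$ is a subalgebra of an Ariki--Koike algebra with
parameters $v$ and $Q_i\in\omega^i(1+\ell^a\ZZ_\ell)$, $0\le i<m$, and its
canonical trace is obtained by restriction (see \cite{MM98,GIM00}). So $c_N$ is
the restriction of $c_r:=c_{G(m,1,r)}$, and it is enough to treat $G(m,1,r)$ for
all such $Q_i$.

\smallskip
\emph{Step 1: a generating function.}
The irreducible characters of the groups $G(m,1,r)$ are labelled by $m$-tuples
$\bmu=(\mu^{(i)})$ of partitions. Take sets of variables
$X^{(0)},\ldots,X^{(m-1)}$. The characteristic map \cite[Ch.~I, App.~B]{Mac}
sends $\chi^\bmu$ to $s_\bmu:=\prod_is_{\mu^{(i)}}(X^{(i)})$, and is given by
$$\ch(f)=\frac1{|G(m,1,r)|}\sum_wf(w)\prod p_{k,\eta},\qquad
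 p_{k,\eta}:=\sum_i\eta^{-i}p_k(X^{(i)}).$$
Here the product runs over the cycles of $w$, with $k$ the length of the cycle
and $\eta$ the product of its non-zero entries. Put
$$F:=\sum_{r\ge0}\frac{\ch(c_r)}{(1-v)^r}
  =\sum_\bmu\frac{s_\bmu}{(1-v)^{|\bmu|}f_\bmu},\qquad
  F^*:=\sum_{r\ge0}\frac{\ch(\nu c_r)}{(1-v)^r}.$$
We have to show that the coefficients of the $s_\bmu$ in $F^*$ are integral.

Adjoin to $w$ a cycle of length $k$ with $\eta=1$. By Proposition~\ref{p:c}(a)
and Example~\ref{ex:A}, this multiplies $(1-v)^{-r}c_r(w)$ by $(1-v^k)^{-1}$. It
multiplies $\nu(w)$ by $(1-v^k)_\ell$, while cycles with $\eta\ne1$ do not
contribute to $\nu$. So, with $F_0$ the part of $F$ that involves no $p_{k,1}$,
$$F=F_0\exp\sum_k\frac{p_{k,1}}{mk(1-v^k)},\qquad
 F^*=F_0\exp\sum_k\frac{(1-v^k)_\ell\;p_{k,1}}{mk(1-v^k)}.$$
Hence
\begin{equation}\label{eq:FJ}
 F^*=F\cdot\prod_XJ(X),
\end{equation}
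where $X$ runs over all variables.

\smallskip
\emph{Step 2: the Schur elements.}
Fix $h\ge r$ and let $|\bmu|\le h$. Consider the ordered family of the $mh$
numbers $z=Q_iv^\beta$ with $\beta=\mu^{(i)}_t+h-t$, $1\le t\le h$. Let
$\mathcal V$ denote the Vandermonde determinant of a family, and put
$$\Theta(\bmu):=\mathcal V(z)\prod_{z=Q_iv^\beta}\ \prod_{j=0}^{m-1}\
 \prod_{k=1}^\beta\big(1-v^kQ_i/Q_j\big)^{-1}.$$
The formula of Geck, Iancu and Malle \cite[Thm~1.3]{GIM00}, divided by its value
at $\bmu=\emptyset$, reads
\begin{equation}\label{eq:GIM}
 (1-v)^{-|\bmu|}f_\bmu^{-1}=\Theta(\bmu)/\Theta(\emptyset).
\end{equation}
This is a continuous function of the $Q_i\in\omega^i(1+\ell^a\ZZ_\ell)$, and the
positive powers of $v$ are dense in $1+\ell^a\ZZ_\ell$. We may therefore assume
that $Q_i=\omega^iv^{b_i}$ with integers $b_i\ge0$.

Put $h_i=h+b_i$ and $\beta_{it}=\mu^{(i)}_t+h_i-t$ for $1\le t\le h_i$, and
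$$\Pi(\bmu):=\mathcal V\big(\omega^iv^{\beta_{it}}\big)\prod_{i,t}e_{\beta_{it}}.$$
We claim that $\Pi(\bmu)/\Theta(\bmu)$ does not depend on $\bmu$. The new family
consists of the numbers $z$ and the fixed numbers $\omega^jv^k$, $0\le k<b_j$.
So, up to a constant, $\Pi(\bmu)$ is $\mathcal V(z)\prod_zu(z)$, where
$$u(z):=e_{b_i+\beta}\prod_j\prod_{0\le k<b_j}(1-z\omega^{-j}v^{-k})\qquad
 \text{for }z=Q_iv^\beta.$$
By telescoping,
$$\frac{u(vz)}{u(z)}=\frac1{1-(vz)^m}\prod_j\frac{1-vz\omega^{-j}}{1-vz/Q_j}
 =\prod_j\frac1{1-vz/Q_j}.$$
The factor attached to $z$ in $\Theta$ obeys the same recursion. This proves the
claim, so we may replace $\Theta$ by $\Pi$ in \eqref{eq:GIM}.

Moreover, $\Pi(\emptyset)$ is a unit. Indeed, differences of numbers with
distinct $i$ are units. For fixed $i$ the product of the differences is
$\prod_{\beta<h_i}\prod_{k=1}^\beta(1-v^k)$ up to a unit, and each
$(1-v^k)/(1-v^{mk})$ is a unit.

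\smallskip
\emph{Step 3: a determinant.}
Let $X^{(i)}$ consist of $h_i$ variables. Let $M$ be the square matrix with rows
indexed by $0\le j<\sum_ih_i$ and columns indexed by the variables, whose entry
at $j$ and $X\in X^{(i)}$ is
$$\omega^{ij}E(v^jX)=\sum_{\beta\ge0}(\omega^iv^\beta)^je_\beta X^\beta.$$
Expanding by multilinearity in the columns and using the definition of Schur
functions as quotients of alternants, we find
$$\det M=\pm\prod_i\mathcal V(X^{(i)})\sum_\bmu\Pi(\bmu)s_\bmu.$$
By Step~2 the last sum agrees with $\Pi(\emptyset)F$ in degrees at most $h$.

Now multiply the column of each $X$ by $J(X)$. By Lemma~\ref{l:dwork} all entries
become integral. The determinant is then an integral power series, alternating in
each set $X^{(i)}$, so its quotient by $\prod_i\mathcal V(X^{(i)})$ has integral
coefficients in the $s_\bmu$. By \eqref{eq:FJ} this quotient agrees with
$\pm\Pi(\emptyset)F^*$ in degrees at most $h$. As $\Pi(\emptyset)$ is a unit and
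$h_i\ge h\ge r$, the theorem follows.
\end{proof}

\section{The unipotent blocks of a $\ZZ_\ell$-spets}\label{s:blocks}
Let $\GG$ be as in Theorem~\ref{t:dim}. By the classification of $\ell$-adic
reflection groups (see \cite[\S2.1]{KMS1}), and since $G_{12}$ and $G_{31}$ are
not spetsial, we are in one of the following cases:
\begin{enumerate}
 \item[(I)] $\ell$ is odd and does not divide $|W|$;
 \item[(II)] $W=G(e,p,n)$ with $p\in\{1,e\}$, $3\le e\mid\ell-1$ and $n\ge\ell$;
 \item[(III)] $(W,\ell)$ is one of the three bad pairs.
\end{enumerate}
(For $\ell=2$ and $|W|$ odd we have $L=0$, and there is nothing to prove.)

\subsection{Characters and their degrees}\label{ss:HC}
We regard a reflection coset $\HH$ as a subset of $\GL(L)$, and write $W_\HH$ for
its reflection group. If $(d_i,\epsilon_i)$ are its generalised degrees
\cite[\S2.2]{KMS1}, we put
$$P_\HH:=\prod_i(1-\epsilon_i^{-1}x^{d_i}),\qquad
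 |\GG:\HH|_{x'}:=P_\GG/P_\HH.$$
Molien's formula says that
$P_\HH^{-1}=|W_\HH|^{-1}\sum_{g\in\HH}\det(1-xg^{-1})^{-1}$. We have
$|S|=P_\GG(q)_\ell$ (see \cite[Thms~2.1 and~3.6]{KMS1}, and \cite{Se} for
$\ell=2$).

The order polynomials of twisted cosets in the literature differ by roots of
unity, and squares of degrees are sensitive to this. Our normalisation makes
the index of a maximal torus the degree of its Deligne--Lusztig character. For
split or rational cosets it is the usual one up to sign. Some care is needed
here: with monic order polynomials, \eqref{eq:conj} would already fail for $W$
and $\ze$ both of order~$3$.

For $s\in\breve L$ put
$$C_\GG(s):=\{g\in W\vhi^{-1}\mid gs=qs\}.$$
If this set is non-empty, it is a coset of the stabiliser $W_s$, which is a
reflection group \cite[Prop.~2.3]{KMS1}. The $W$-orbits of such $s$ are the
classes of the fusion system on $S$ used in \cite{KMS1,KMS2}, and $C_\GG(s)$ is
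the centraliser considered there. Indeed, these classes are the components of the
homotopy fixed points of Frobenius on the space of maps from $B\ZZ/\ell^k$, for
large $k$, to the classifying space of the $\ell$-compact group. The components
of that mapping space are indexed by $W$-orbits on $\breve L$, and they are
simply connected by \cite[Thm~2]{KMS1}. So each stable orbit contributes exactly
one class.

The \emph{characters} are the symbols $\ga_{s,\rho}$, with $s$ running over these
orbits and $\rho\in\Uch(C_\GG(s))$. Their degrees are
$\ga_{s,\rho}(1):=|\GG:C_\GG(s)|_{x'}\,\rho(1)$.

A \emph{$\ze$-split Levi} of a spets $\HH$ is a non-empty subset $\LL$ consisting
of all $g\in\HH$ that act as $\ze$ on some given sublattice of $L$. We write
$\Lambda$ for the largest such sublattice and $r$ for its rank. The pair
$(\LL,\la)$, with $\la\in\Uch(\LL)$, is \emph{$\ze$-cuspidal} if $P_\LL/\la(1)$
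vanishes to order exactly $r$ at $x=\ze$. Put $Y=x/\ze$. For odd $\ell$ we use the
following facts from $\ze$-Harish-Chandra theory; see
\cite[S\"atze~3.14 and~6.10]{Ma95} for the imprimitive groups,
\cite[4.31 and App.]{BMM14} for the primitive ones, and \cite[\S4.6]{GM20} for
Weyl groups.
\begin{enumerate}
 \item[(H1)] The set $\Uch(\HH)$ is partitioned into series, indexed by the
  $W_\HH$-classes of $\ze$-cuspidal pairs $(\LL,\la)$. The relative Weyl group
  $N=N_{W_\HH}(\LL,\la)/W_\LL$ is a reflection group on $\Lambda$. The series
  consists of characters $\rho_\chi$, $\chi\in\Irr(N)$, whose degrees are the
  polynomials
  $$\rho_\chi(1)=\pm\la(1)\,|\HH:\LL|_{x'}/f_\chi,$$
  for a specialisation of the form \eqref{eq:spec}.
 \item[(H2)] The parameters at a hyperplane $H$ of $N$ are those of $(\LL,\la)$
  in the $\ze$-split Levi defined by $H$.
 \item[(H3)] Suppose that $\LL$ is a $\ze$-split Levi of $\GG$, and that $W_\LL$
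  is an $\ell'$-group or a group $G(e,p,k)$ with $e\mid\ell-1$. If $(\LL,\la)$
  is $\ze$-cuspidal, then $(P_\LL/\la(1))(q)_\ell=\ell^{ar}$.
\end{enumerate}
Statement (H3) is read off from the tables of degrees and from the hook formula
of \cite{Ma95}. They express $P_\LL/\la(1)$, up to a unit and a power of $x$, as
$(1-Y)^r$ times a product of factors $1-\eta x^k$ with $\eta$ of $\ell'$-order. By
cuspidality these factors do not vanish at $\ze$, so they are units at $q$.

Changing signs of characters affects none of our assertions, so we take all signs
in (H1) to be $+$. The \emph{principal} pair is the one with $\Lambda$ maximal and
$\la=1$. Its relative Weyl group in $\GG$ is $W_{\vhi^{-1}\ze^{-1}}$.

\begin{lem}\label{l:sylow}
 For the principal pair of $\GG$ we have $\Delta\approx|N|$ and
 $|S|=\ell^{ar}|N|_\ell$.
\end{lem}

\begin{proof}
By \cite[Thm~2.1]{KMS1} we have $P_\GG/P_\LL=U(Y)\prod_i(1-Y^{d_i})/(1-Y)$, where
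the $d_i$ are the degrees of $N$. Here $U$ is a quotient of products of factors
$1-\eta Y^k$ with $\eta\ne1$ of $\ell'$-order, so $U(y)\approx U(1)$ is a unit.
In the same way $P_\LL(q)_\ell=\ell^{ar}$.

In Molien's formula for $\GG$, the leading term at $x=\ze$ comes from the
elements with a maximal $\ze$-eigenspace. These make up the
$|W|/(|N||W_\LL|)$ conjugates of $\LL$. Hence $(P_\GG/P_\LL)(\ze)=|N|$, so
$U(1)=1$. Now apply Lemma~\ref{l:est}(a).
\end{proof}

\subsection{Blocks}
As in \cite{CE94}, call two pairs $(\LL,\la)$ and $(\LL',\la')$ \emph{related}
if, after $W$-conjugation, $W_\LL=W_{\LL'}$, the two cosets agree on $[L,W_\LL]$,
and $\la=\la'$.

\begin{lem}\label{l:rel}
 Related $\ze$-cuspidal pairs of $\GG$ are $W$-conjugate.
\end{lem}

\begin{proof}
Choose $g\in\LL$ and $g'\in\LL'$ which agree on $[L,W_\LL]$, and let $W'$ be the
pointwise stabiliser of $[L,W_\LL]$ in $W$. Then $g$ and $g'$ lie in the
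reflection coset $W'g$ on the fixed lattice of $W_\LL$, and their
$\ze$-eigenlattices there are $\Lambda$ and $\Lambda'$. An element of $W'g$ acting
as $\ze$ on $\Lambda$ lies in $W'g\cap\LL=\{g\}$. So $\Lambda$ is a maximal
eigenlattice, and likewise $\Lambda'$. Hence they are $W'$-conjugate
\cite[Thm~6.2]{Sp74}, and so are the two pairs.
\end{proof}

\begin{defn}\label{def:block}
 Let $(\LL,\la)$ be a $\ze$-cuspidal pair of $\GG$. Its \emph{unipotent block}
 consists of the $\ga_{s,\rho}$ such that $\rho$ lies in the series of a
 $\ze$-cuspidal pair of $C_\GG(s)$ related to $(\LL,\la)$. In Case~(III) we
 modify this as follows.
 \begin{itemize}
  \item For $G_{29}$ and $G_{34}$, a $\ze$-cuspidal character $\la$ of $\GG$ with
   $\la(1)_\ell\ne|S|$ does not form a block, but is added to the principal
   block (compare \cite[Rem.~6.16]{KMS1}).
  \item For $G_{24}$, each of the six unipotent characters with
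   $\la(1)_2=|S|$ forms a block, and all other characters lie in the principal
   block (compare \cite{Se}).
 \end{itemize}
\end{defn}

In Cases (I) and (II) the block of the principal pair is the block $B_0$ of
\cite[Def.~4.1]{KMS2}. By (H3), Lemma~\ref{l:sylow} and the definition, every
block satisfies
\begin{equation}\label{eq:defect}
 \ell^{ar}\Delta_\ell=|S|.
\end{equation}

\subsection{Decomposition numbers}\label{ss:dec}
In a finite reductive group at a very good prime the unipotent characters form a
basic set \cite{GH91}. On $\ell$-regular elements $\ga_{s,\rho}$ agrees, up to
sign, with the character Lusztig induced from $\rho$. The virtual characters
$\delta_\ga$ constructed in the next proof are modelled on this Lusztig
induction. Using them, we define
$$d_{\ga\chi}:=\langle\delta_\ga,\chi\rangle.$$

\begin{prop}\label{p:dec}
 Let $B$ be a unipotent block in Case {\rm(I)} or {\rm(II)}. There are
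 $\delta_\ga\in\ZZ\Irr(N)$, $\ga\in\Irr(B)$, with $\delta_{\rho_\chi}=\chi$, such
 that
 \begin{enumerate}
  \item[\rm(a)] $\ga(1)=\Delta\langle c,\delta_\ga\rangle$; and
  \item[\rm(b)]
   $\sum_\ga\langle f,\delta_\ga\rangle\langle\delta_\ga,f'\rangle
   =\langle\nu f,f'\rangle$ for all class functions $f,f'$ on $N$.
 \end{enumerate}
\end{prop}

\begin{proof}
For $s\in\breve\Lambda$ let $N[s]:=\{w\in N\mid ws=ys\}$, which is empty or a
coset of $N_s$. Counting pairs $(w,s)$ gives
\begin{equation}\label{eq:count}
 \langle\nu f,f'\rangle=\sum_{s\in\breve\Lambda/N}\frac1{|N_s|}
 \sum_{w\in N[s]}f(w)f'(w^{-1}).
\end{equation}
We shall distribute $\Irr(B)$ over the orbits with $N[s]\ne\emptyset$ and prove
(b) one orbit at a time.

\smallskip
\emph{Case} (I). Let $g\in C_\GG(s)$. The $\ell'$-element $\ze^{-1}g$ acts on
$\langle s\rangle$ as $y$, which has $\ell$-power order there. So $gs=\ze s$ and
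$\ell^as=0$. Average a lift of $s$ over its stabiliser in the $\ell'$-group
$\langle W,\vhi,\ze\rangle$. This gives a lift in $\ell^{-a}L$ with the same
stabiliser. Hence $C_\GG(s)$ is a $\ze$-split Levi, and it contains $\LL$ if and
only if $s\in\ell^{-a}\Lambda/\Lambda$. These $s$ are also exactly the elements of
$\breve\Lambda$ with $N[s]\ne\emptyset$. For them $N[s]=N_s$, and this is a
parabolic subgroup of $N$, namely the relative Weyl group of $(\LL,\la)$ in
$C_\GG(s)$.

By Lemma~\ref{l:rel} and (H1), the characters $\ga$ in $B$ are therefore labelled
by the $N$-classes of pairs $(s,\psi)$ with $\psi\in\Irr(N_s)$, and
$\ga(1)=\Delta\langle c_{N_s},\psi\rangle$. Put $\delta_\ga:=\Ind_{N_s}^N\psi$.
Then (a) follows from (H2) and Proposition~\ref{p:c}(a), and (b) from
\eqref{eq:count} and Frobenius reciprocity.

\smallskip
\emph{Case} (II). By \cite[Prop.~3.13]{BMM99}, $\vhi$ is a scalar multiple of an
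element of $G(e,1,n)$. Multiplying the coset and $q$ by the same root of unity
changes none of our data, so we may assume $\vhi\in G(e,1,n)$. Let $d$ be the
order of $\ze^e$, and put $m=de$ and $v=y^d$.

A monomial cycle of length $dk$ whose entries have product $\ze^{dk}$ has $\ze$ as
a simple eigenvalue, and contributes $1-v^k$ to $P(q)$. Write $\GL_j(v^k)$ for
the coset of $\fS_j^{dk}$ containing a product of $j$ such cycles that permutes
the factors cyclically. Its unipotent characters form a single series, with
relative Weyl group $\fS_j$ and parameters $(v^k,-1)$. Write $\GG_{n'}$ for the
coset of $G(e,p,n')$ which, multiplied by such cycles on the other $n-n'$
coordinates, lies in $\GG$.

By \cite{Ma95} we have $\LL=\GG_{n_0}\times\GL_1(v)^r$ with $n=n_0+dr$, and
$N=G(m,p',r)$. Here $p'=p$ if $n_0=0$, and otherwise $p'$ is the number of
conjugates of $\la$ under $G(e,1,n_0)$.

Let $\mu_e$ and $\mu_m$ denote groups of roots of unity. The groups
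$\langle\mu_e,q\rangle$ and $\langle\mu_m,y\rangle$ have the same orbits $o$ on
the non-zero elements of $\QQ_\ell/\ZZ_\ell$, and $|o|=mk_o$ with $k_o$ a power of
$\ell$. If $C_\GG(s)\ne\emptyset$, then the $dk_o$ orbits of $\mu_e$ in $o$ all
occur equally often among the coordinates of $s$, say $n_o$ times, and
$$C_\GG(s)\cong\GG_{n'}\times\prod_o\GL_{n_o}(v^{k_o}).$$
By Lemma~\ref{l:rel}, such an $s$ contributes to $B$ exactly when $n'=n_0+dr'$
with $r'\ge0$, so that $r=r'+\sum_ok_on_o$. The relevant pairs of $C_\GG(s)$
consist of
$$\LL'=\GG_{n_0}\times\GL_1(v)^{r'}\times\prod_o\GL_1(v^{k_o})^{n_o}$$
and a $G(e,1,n_0)$-conjugate of $\la$. Their relative Weyl group is
$$K=N'\times\prod_o\fS_{n_o},\qquad N':=G(m,p',r').$$
If $r=0$, then $B=\{\la\}$, so assume $r>0$. Fix the type $(r',(n_o))$. If
$r'>0$, there is one orbit of elements $s$ of this type, and it carries one such
series. If $r'=0$ there are $p'$ series in all. They come from the $p$ orbits of
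elements $s$ when $n_0=0$, and from the conjugates of $\la$ otherwise.

The same types classify the $s\in\breve\Lambda$ with $N[s]\ne\emptyset$, up to
$G(m,1,r)$-conjugacy. A representative has $r'$ zero coordinates and, for a fixed
$t_o\in o$, has $n_o$ coordinates equal to $y^jt_o$ for each $0\le j<k_o$. For
it,
$$N[s]=N'\times\prod_o\fS_{n_o}^{k_o}\sigma_o\ \subseteq\
 N^s:=N'\times\prod_o\fS_{k_on_o},$$
where $\sigma_o$ permutes the $k_o$ blocks cyclically. Note that $N^s$ is
parabolic in $N$. Again a type gives one $N$-orbit if $r'>0$, and $p'$ orbits if
$r'=0$. We match the series of each type with these orbits; the choice only
permutes characters of equal degree. For orbits not containing our
representative, we conjugate what follows by $G(m,1,r)$.

For $w\in K$ let $w^\sharp\in N^s$ be obtained, up to conjugacy, by multiplying
all cycle lengths of the component in $\fS_{n_o}$ by $k_o$, for each $o$. Put
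$f^\sharp(w):=f(w^\sharp)$. If $\ga$ is labelled by $s$ and $\psi\in\Irr(K)$,
define $\delta_\ga$ by
$$\langle f,\delta_\ga\rangle=\langle f^\sharp,\psi\rangle\qquad
 \text{for all class functions $f$ on $N$}.$$
Thus $\delta_\ga$ is induced from the class function on $N^s$ obtained from
$\psi$ by replacing each Schur function $s_\mu(X_1,X_2,\ldots)$ for $\fS_{n_o}$ by
$s_\mu(X_1^{k_o},X_2^{k_o},\ldots)$. In particular it is a virtual character.

Multiplying together the $k_o$ components in each $\fS_{n_o}^{k_o}\sigma_o$ gives
a map $N[s]\to K$ with fibres of equal size. The elements of the fibre over $w$
are conjugate to $w^\sharp$. So the term of $s$ in \eqref{eq:count} equals
$\langle f^\sharp,f'^\sharp\rangle
=\sum_\psi\langle f^\sharp,\psi\rangle\langle\psi,f'^\sharp\rangle$, which proves
(b).

Finally, (H1) gives $\ga(1)=\Delta\,(P_\LL/P_{\LL'})\langle c_K,\psi\rangle$,
where
$$\frac{P_\LL}{P_{\LL'}}=\prod_o\frac{(1-v)^{k_on_o}}{(1-v^{k_o})^{n_o}}.$$
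By (H2) and Proposition~\ref{p:c}(a), $c$ restricts to $c_{N^s}$. Apply
Example~\ref{ex:A} to $\fS_{k_on_o}$ with parameter $v$, and to $\fS_{n_o}$ with
parameter $v^{k_o}$. This gives $c^\sharp=(P_\LL/P_{\LL'})\,c_K$, and (a) follows.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}
By \eqref{eq:defect} and Lemma~\ref{l:sylow}, all assertions of
Theorem~\ref{t:dim} follow from
\begin{equation}\label{eq:goal}
 \dim(B)\approx\ell^{ar}\Delta^2/|N|.
\end{equation}

\subsection{Very good primes}\label{ss:good}
\begin{proof}[Proof of Theorems~\ref{t:dim} and~\ref{t:proj} in Cases {\rm(I)} and {\rm(II)}]
Part (a) of Theorem~\ref{t:proj} is Proposition~\ref{p:dec}(a). Part (d) follows
on taking $f=f'=c$ in Proposition~\ref{p:dec}(b). Taking $f=c$ and $f'=\chi$
instead, we get
$$\Psi_\chi(1)=\Delta\langle\nu c,\chi\rangle
 =\ell^{ar}\Delta\,\langle\kappa,\chi\rangle.$$
The numbers $\langle\kappa,\chi\rangle$ lie in $\cO$ by Theorem~\ref{t:int}. One
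of them is a unit, since $\kappa(1)=1$. With \eqref{eq:defect} this proves (b).

By Proposition~\ref{p:dec}(b), $C$ is the matrix of multiplication by $\nu$ on
class functions. So $\det C$ is a power of $\ell$, and Lemma~\ref{l:est}(b) gives
$$\ell^{ar}|N|\,(C^{-1})_{\chi\psi}
 =\sum_{w\in N}\frac{\ell^{ar}}{\nu(w)}\chi(w)\psi(w^{-1})
 \equiv\chi(1)\psi(1)\pmod{\ell^a}.$$
Thus $|D|C^{-1}$ is integral, has a unit entry, and has all its $2\times2$ minors
divisible by $\ell^a$. This proves (c).

Finally, (d) can be rewritten as
$$\frac{|N|\dim(B)}{\ell^{ar}\Delta^2}
 =1+\sum_{w\ne1}\frac{\ell^{ar}}{\nu(w)}\,\kappa(w)\kappa(w^{-1}).$$
As $\kappa$ takes values in $\cO$, Lemma~\ref{l:est}(b) yields \eqref{eq:goal}.
\end{proof}

\begin{exmp}\label{ex:sharp}
Let $W$ be cyclic of order $3$, with $\vhi=1$ and $\ze=1$. For the principal
block, $\Delta=q^2+q+1$ and
$$\dim(B_0)=\tfrac13\big(\ell^a\Delta^2+2(q-1)^2(q+1)\big).$$
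So $3\dim(B_0)/(\ell^a\Delta^2)-1$ has $\ell$-part exactly $\ell^a$.
\end{exmp}

\subsection{The odd bad primes}
Let $(W,\ell)$ be $(G_{29},5)$ or $(G_{34},7)$. Then $W$ has rank $n=\ell-1$ and
$|W|_\ell=\ell$. It contains all scalar roots of unity in $\ZZ_\ell$, and
$\vhi\in W$ by \cite[Prop.~3.13]{BMM99}.

An element of order $\ell$ has characteristic polynomial $\Phi_\ell$. So every
$\ell$-singular $w\in W$ has $\cd(w)=n$ and $\nu(w)\le\ell$. It follows that
$ws=ys$ forces $s\in T:=\ell^{-a}L/L$, for any $w\in W$. For $s\in T$ we have
$C_\GG(s)=\ze W_s$. If $s\ne0$, then $W_s$ is either a parabolic subgroup of
$\ell'$-order or a reflection subgroup $\fS_\ell$
\cite[proof of Prop.~2.3]{KMS1}.

\begin{proof}[Proof of Theorems~\ref{t:dim} and~\ref{t:proj} for $G_{29}$ and $G_{34}$]
First let $B$ be non-principal. If $r=0$, then $B=\{\la\}$ with
$\la(1)_\ell=|S|$, and everything is clear. Otherwise $0<r<\ell-1$, so $W_\LL$ and
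$N$ are $\ell'$-groups. The centralisers $\ze\fS_\ell$ have only their principal
series and do not contribute to $B$. So the arguments for Case~(I) in
Proposition~\ref{p:dec} and Section~\ref{ss:good} apply without change.

Now let $B=B_0$. Then $\LL=\{\ze\}$, $N=W$, $r=n$ and $|S|=\ell^{an+1}$, and all
reflections have parameters $(Y,-1)$. Let $\la$ be one of the added
$\ze$-cuspidal characters. By the tables in \cite[App.]{BMM14} the polynomial
$\ell\la(1)$ has coefficients in $\cO$, and by cuspidality it is divisible by
$(Y-1)^n$. As $a(n-1)\ge3$, we get
$\la(1)^2\in\ell^{2an-2}\cO\subseteq\ell^a|S|\cO$. So these characters may be
ignored.

By (H1), the other characters contribute
$$\Delta^2\sum_{s\in T/W}\langle c_{W_s},c_{W_s}\rangle
 =\frac{\Delta^2}{|W|}\sum_{w\in W}\ \sum_{s\in T^w}c_{W_s}(w)\,c_{W_s}(w^{-1}).$$
The inner sum is $\ell^{an}$ for $w=1$. It remains to show that it lies in
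$\ell^{an+a}\cO$ for $w\ne1$.

Suppose that $w$ has $\ell'$-order. Then $T^w$ is the image of $\ell^{-a}L^w$. So
for $s\in T^w$ the pointwise stabiliser of $L^w$ in $W$ is a parabolic subgroup of
both $W$ and $W_s$, and it contains $w$. By Proposition~\ref{p:c}(a),
$c_{W_s}(w)=c(w)$. The inner sum is therefore $\nu(w)c(w)c(w^{-1})$, which lies in
$\ell^{an+a\cd(w)}\cO$ by Proposition~\ref{p:c}(c).

Suppose that $w$ is $\ell$-singular, with $\ell'$-part $w'$. We work over $R$ for
a moment. We have $\rho_\chi(1)f_\chi=\Delta\in R$, where $\rho_\chi(1)$ is a
polynomial and the constant term of $f_\chi$ divides $\ell$ in $\cO$. By Gauss's
lemma, $\ell\rho_\chi(1)\in R$. The characters of $W$ take values in $\ZZ_\ell$,
so $\chi(w)\equiv\chi(w')\pmod\ell$. Hence
$$\Delta\,(c(w)-c(w'))=\sum_\chi(\chi(w)-\chi(w'))\,\rho_\chi(1)\in R.$$
Parts (c) and (b) of Proposition~\ref{p:c} now give $\Delta\,c(w)\in(Y-1)^nR$. At
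$Y=y$ we have $\Delta_\ell=\ell$, so $c(w)\in\ell^{an-1}\cO$. If $0\ne s\in T^w$,
then $w$ is an $\ell$-cycle in $W_s=\fS_\ell$. By Example~\ref{ex:A},
$c_{W_s}(w)=(1-y)^\ell/(1-y^\ell)$ also lies in $\ell^{an-1}\cO$. So every term of
the inner sum lies in $\ell^{2an-2}\cO\subseteq\ell^{an+a}\cO$.
\end{proof}

\subsection{The prime $2$}
Let $W=G_{24}$ and $\ell=2$. Again $\vhi\in W$ and $\ze=\pm1\in W$.

\begin{lem}\label{l:unif}
 For every non-empty $\HH=C_\GG(s)$ we have
 $$\sum_{\rho\in\Uch(\HH)}\rho(1)^2
  =\frac{P_\HH^2}{|W_\HH|}\sum_{g\in\HH}\det(1-xg^{-1})^{-2}.$$
\end{lem}

\begin{proof}
If $s\ne0$, then $\HH$ fixes the involution in $\langle s\rangle$. The stabiliser
of that involution is a Weyl group of type $B_3$
\cite[proof of Prop.~2.3]{KMS1}, so $\HH$ is rational. The formula is then the
value at $1$ of the standard expression of the unipotent part of the regular
character in terms of Deligne--Lusztig characters (see \cite[\S2.2]{GM20}).

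Let $s=0$. The right hand side is $\sum_\chi R_\chi R_{\bar\chi}$, where the
$R_\chi$, $\chi\in\Irr(W)$, are the fake degrees. Put
$$\alpha=x+x^9+x^{11},\qquad\alpha'=x^3+x^5+x^{13},\qquad
 \beta=x^2+x^4+\dots+x^{12}.$$
These are the fake degrees of two complex conjugate characters of degree $3$ and
of a real character of degree $6$. The other three characters of these degrees
have fake degrees $x^7\alpha$, $x^7\alpha'$ and $x^7\beta$. The characters of
degrees $1$, $7$ and $8$ are real. Put $\theta=(\alpha'-\alpha)/\sqrt{-7}$. Up to
sign, the $22$ unipotent degrees in \cite[App.]{BMM14} are:
\begin{itemize}
 \item $R_\chi$ for the four characters $\chi$ of degree $1$ or $7$;
 \item $\frac12(R_\chi\pm R_{\chi'})$, each twice, where $\chi$ and $\chi'$ have
  degree $8$;
 \item $\frac12(\beta\pm(\alpha+\alpha'))$, $\frac12(\beta\pm\theta)$ and three
  copies of $\theta$; and
 \item $x^7$ times each of the preceding seven.
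\end{itemize}
The squares in the second line add up to $R_\chi^2+R_{\chi'}^2$, and those in the
third to $\beta^2+2\alpha\alpha'$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim} for $G_{24}$]
Only the principal block needs an argument. Here $\Delta=P_\GG(q)/(1-y)^3$.
Multiply the formula of Lemma~\ref{l:unif} by $|\GG:C_\GG(s)|_{x'}^2$, sum over
the orbits of $s$, and write $g=\ze w$. This gives
$$\sum_{s,\rho}\ga_{s,\rho}(1)^2=\frac{2^{3a}\Delta^2}{|W|}
 \sum_{w\in W}\frac{\nu(w)\,(1-y)^6}{2^{3a}\det(1-yw^{-1})^2}.$$
The term of $w=1$ equals $1$. Any other term has $2$-part $2^{3a}/\nu(w)$, which
is divisible by $2^{a-1}$ by Lemma~\ref{l:est}(b). The six characters outside
$B_0$ contribute a multiple of $|S|^2$. So \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Corollary~\ref{c:conj}}
In the setting of Conjecture~2 we are in Case~(I), with $N=W$. The numbers
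$d_{\ga\chi}=\langle\Ind_{W_s}^W\psi,\chi\rangle$ are the decomposition numbers
of $SW$, transported by a $W$-equivariant bijection as in \cite[\S4.2]{KMS2}. So
Conjecture~2 follows from Theorem~\ref{t:proj}(b).

For Conjecture~1, write the simply connected group $(W,L)$ as a product of
irreducible ones. All quantities in \eqref{eq:conj} are multiplicative over the
orbits of $\vhi$ on the factors. An orbit of length $k$ gives the same numbers as
a single factor with $\vhi^k$ and $q^k$. So we may assume that $W$ is
irreducible. If $W$ is exotic or an $\ell'$-group, then \eqref{eq:conj} follows
from Theorem~\ref{t:dim}.

Otherwise $W$ is a Weyl group of order divisible by the very good prime $\ell$.
Then, modulo $W$, the element $\vhi$ is a scalar multiple of a graph
automorphism, and we absorb the scalar into $q$. For fixed $\ze$ and $a$ the
dimension is a polynomial in $q$, so by Dirichlet's theorem we may take $q$ to be
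a prime. Now $\GG(q)$ is a finite reductive group, and \eqref{eq:conj} holds by
\cite[Prop.~4.6]{KMS2}. \qed

\end{document}
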